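\documentclass{amsart}

\usepackage{hyperref}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ant}{Ant}

\newcommand{\step}[1]{\medskip\noindent\textit{#1.}}

\title[Extremality of topological singularities]{A direct proof of the extremality of topological singularities in GCBA spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simple proof of a theorem of Fujioka: in a GCBA space, if the points whose spaces of directions are homotopy $(k-1)$-spheres form an open set, then the remaining points form an extremal subset.
The proof pushes the fundamental class of a ball along geodesics to a point on its boundary.
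It uses no blow-up limits, strainers, or noncritical maps.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Perelman and Petrunin \cite{PP} introduced extremal subsets to describe the singularities of Alexandrov spaces with a lower curvature bound.
Fujioka \cite{F:ext} carried this notion over to GCBA spaces, that is, to the separable, locally compact, locally geodesically complete spaces with an upper curvature bound studied by Lytchak and Nagano \cite{LN:geod}, \cite{LN:top}.
His definition is as follows; the terminology is explained in Section \ref{sec:pre}.

\begin{dfn}[{\cite[Definition 1.1]{F:ext}}]\label{dfn:ext}
A closed subset $E$ of a GCBA space is \textit{extremal} if each of its points has a neighborhood $V$, lying in a tiny ball, with the following property:
for every $q\in V\setminus E$, all local minimum points of $\dist_q|_E$ in $V$ are critical points of $\dist_q$.
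\end{dfn}

For a GCBA space $X$ and an integer $k\ge1$, put
\[X^k_{\hom}:=\left\{x\in X\mid\Sigma_x\text{ is homotopy equivalent to }\mathbb S^{k-1}\right\},\]
where $\Sigma_x$ is the space of directions at $x$.
The purpose of this paper is to give a simpler proof of the main theorem of \cite{F:ext}.

\begin{thm}[{\cite[Theorem 1.2]{F:ext}}]\label{thm:hom}
For any GCBA space $X$ and any $k\ge1$ such that $X^k_{\hom}$ is open, the set $X\setminus X^k_{\hom}$ is extremal.
\end{thm}

The task is to show that $\Sigma_p$ is a homotopy sphere whenever $\dist_q$ is regular at $p$ and the open ball $B=B(q,|pq|)$ lies in $X^k_{\hom}$.
The only earlier proof we know, \cite[Section 3.3]{F:ext}, blows up $X$ at $p$ and works inside $\Sigma_p$.
It relies on three results:
\begin{enumerate}
\item Gromov--Hausdorff limits of CAT($\kappa$) homology manifolds are homology manifolds (\cite[Lemma 3.3]{LN:top}). This rests on the homotopy stability theorem obtained from the strainer theory of \cite{LN:geod}.
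\item Small metric spheres in such homology manifolds are homology spheres (\cite[Lemma 3.2]{LN:top}).
\item Regularity passes from $\Sigma_p$ to certain of its own spaces of directions (\cite[Lemma 4.4]{F:nc}). This is used to retract an annulus in $\Sigma_p$ onto a metric sphere.
\end{enumerate}

We need none of these, because we compute the local homology at $p$ in $X$ itself.
Regularity provides a point $b$ such that every extension of the shortest path $bp$ beyond $p$ immediately enters $B$.
Hence the geodesic contraction toward $b$ carries the fundamental class of $B$ to a local homology class at $p$.
The convexity of $B$ forces this class to generate the local homology, and comparison with nearby points of $B$ shows that it has infinite order.

Apart from elementary comparison geometry and algebraic topology, we use only Kramer's description of punctured balls (Theorem \ref{thm:kr}) and Poincar\'e duality (Theorem \ref{thm:pd}).
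The original proof depends on both of them as well.

\begin{rem}
Pushing cycles along a geodesic contraction is a known technique.
It gives the geodesic extension property of supports of cycles; see Bestvina--Kleiner--Sageev \cite[Lemma 3.1]{BKS} and Huang \cite[Lemma A.11]{Hu}.
Thurston \cite[Proposition 2.7]{Th} combined the contraction with duality to study balls inside a homology manifold.
Here we apply it at a point that is not yet known to be a homology manifold point.
Our last step, from homology to homotopy by means of two contractible balls, is borrowed from \cite[Lemma 8.2]{LN:top} and \cite{F:ext}.
\end{rem}

\step{Organization}
Section \ref{sec:pre} fixes the terminology and states the background results.
Section \ref{sec:prf} proves Theorem \ref{thm:hom}.

\section{Preliminaries}\label{sec:pre}

We write $|pq|$ for the distance, $\dist_q$ for the function $|q\cdot|$, and $B(p,r)$ and $\bar B(p,r)$ for open and closed balls.
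Homology is singular homology with integer coefficients.

\subsection{GCBA spaces}\label{sec:gcba}

Our references are \cite[Chapters II.1, II.3]{BH} and \cite[Sections 4, 5]{LN:geod}.
Let $X$ be a GCBA space with curvature $\le\kappa$, where we may take $\kappa>0$.
A ball $U=B(p,R)$ is \textit{tiny} if $R<\min\{1,\pi/(100\sqrt\kappa)\}$ and $\bar B(p,10R)$ is compact and CAT($\kappa$).
Such a ball has finite dimension.
Two points $x,y\in U$ are joined by a unique shortest path $xy$, which lies in $U$ and depends continuously on $x$ and $y$.
This path can be prolonged as a shortest path until it leaves $U$.
For $q\in U$, the function $\dist_q$ is convex on $U$.

The space of directions $\Sigma_p$ is a compact CAT($1$) space of diameter at most $\pi$.
In particular, its open balls of radius $\pi$ are contractible along shortest paths.
The directions $q'_p$ of the shortest paths $pq$ are dense in $\Sigma_p$.
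For $\xi,\eta\in\Sigma_p$, set
\[\Ant(\eta):=\{\zeta\in\Sigma_p\mid|\eta\zeta|=\pi\},\qquad\overline{|\xi\eta|}:=\max_{\zeta\in\Sigma_p}\left(|\xi\zeta|+|\eta\zeta|-\pi\right).\]
The function $\dist_q$ is \textit{regular} at $p\neq q$ if, for $\xi=q'_p$, some $\eta\in\Sigma_p$ satisfies $\overline{|\xi\eta|}<\pi/2$.
Otherwise $p$ is a \textit{critical point} of $\dist_q$.
In the regular case we can take $\eta$ to be the direction of a shortest path, by density and continuity.
Substituting $\zeta\in\Ant(\eta)$ in the definition of $\overline{|\xi\eta|}$ gives
\begin{equation}\label{eq:reg}
\Ant(\eta)\subset B(\xi,\pi/2).
\end{equation}
This inclusion is all that we use of regularity.

\subsection{Homology manifolds}\label{sec:hm}

\begin{thm}[{\cite[Theorem A and Theorem 3.2]{Kr}}]\label{thm:kr}
In a space $X$ with an upper curvature bound, every open subset is an ANR, and $B(x,r)\setminus\{x\}$ is homotopy equivalent to $\Sigma_x$ for every $x$ and all small $r>0$.
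\end{thm}

Since small balls are contractible, it follows that
\begin{equation}\label{eq:loc}
H_i(X,X\setminus\{x\})\cong\tilde H_{i-1}(\Sigma_x).
\end{equation}

A \textit{homology $k$-manifold} is a finite-dimensional, separable, locally compact metric space that has the local homology of $\mathbb R^k$ at every point.
We use the following classical form of Poincar\'e duality, in which $\check H^\ast$ is integral \v Cech cohomology.

\begin{thm}[{\cite[Sections V.9, V.12, V.16]{Br:sh}}]\label{thm:pd}
Let $M$ be a contractible and locally contractible homology $k$-manifold.
For compact subsets $K\subset M$ there are isomorphisms
\[H_i(M,M\setminus K)\cong\check H^{k-i}(K)\]
that commute with restriction to smaller compact subsets.
\end{thm}

No twisted coefficients appear, because the orientation sheaf is locally constant (\cite{Br:or}) and $M$ is simply connected.
The \textit{fundamental class} $\mu_K\in H_k(M,M\setminus K)$ is the class corresponding to $1\in\check H^0(K)$.
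These classes are compatible with restriction, and
\begin{equation}\label{eq:pd}
H_\ast(M,M\setminus K)=\mathbb Z\mu_K\cong\mathbb Z\quad\text{if $K$ is nonempty and contractible}.
\end{equation}

\section{Proof of Theorem \ref{thm:hom}}\label{sec:prf}

Suppose that the closed set $E:=X\setminus X^k_{\hom}$ is not extremal.
Then some tiny ball contains points $p\in E$ and $q\notin E$ such that $p$ is a local minimum point of $\dist_q|_E$ and $\dist_q$ is regular at $p$.
We will obtain the contradiction $p\in X^k_{\hom}$.

Choose a tiny ball $U=B(p,R)$ so small that $U\cap B(q,|pq|)$ misses $E$.
Moving $q$ toward $p$ along $pq$ preserves $\xi:=q'_p$ and shrinks $B(q,|pq|)$.
So we may assume $|pq|<R/2$, and then
\[B:=B(q,|pq|)\subset U\cap X^k_{\hom}.\]
By \eqref{eq:loc}, the convex open set $B$ is a homology $k$-manifold, and Theorem \ref{thm:pd} applies to it.
Fix $b\in U\setminus\{p\}$ such that $\eta:=b'_p$ satisfies \eqref{eq:reg}.

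\subsection{The geodesic contraction}\label{sec:flow}

For $t\ge0$, let $\Phi_t:U\to U$ move each point $x$ along $xb$ by the distance $\min\{t,|xb|\}$.
Then $\Phi_t(x)$ is continuous in $(t,x)$, $\Phi_0$ is the identity, and $\Phi_s\circ\Phi_t=\Phi_{s+t}$.
For $0\le s\le t\le R/2$, put
\[A_t:=\Phi_t^{-1}(p),\qquad A_{[s,t]}:=\bigcup_{s\le\tau\le t}A_\tau.\]
Let $\Gamma$ be the set of unit-speed paths $\gamma:[0,R/2]\to U$ that prolong $bp$ beyond $\gamma(0)=p$ as a shortest path.
It is compact by the Arzel\`a--Ascoli theorem.
By geodesic completeness, $\Gamma$ is nonempty and $A_t=\{\gamma(t)\mid\gamma\in\Gamma\}$.
Thus the sets $A_{[s,t]}$ are nonempty and compact, and $A_t$ lies at distance $t$ from $p$.

\begin{lem}\label{lem:enter}
There is $0<\ell\le R/4$ such that $A_t\subset B$ for all $0<t\le2\ell$.
\end{lem}

\begin{proof}
The initial direction of any $\gamma\in\Gamma$ belongs to $\Ant(\eta)$, so it makes an acute angle with $\xi$ by \eqref{eq:reg}.
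By the first variation formula, $\gamma(t)\in B$ for small $t>0$.
Hence the open sets $\Gamma_t:=\{\gamma\in\Gamma\mid\gamma(t)\in B\}$, $0<t\le R/2$, cover $\Gamma$.
They grow as $t$ decreases, since $\dist_q\circ\gamma$ is convex and equals $|pq|$ at $0$.
By compactness, $\Gamma_t=\Gamma$ for all small $t>0$.
\end{proof}

\subsection{The local homology}\label{sec:hom}

For $K\subset U$, write $H(K):=H_\ast(U,U\setminus K)$, and write $h|_L$ for the restriction of $h\in H(K)$ to $L\subset K$.
By excision, every compact $K\subset B$ has a fundamental class $\mu_K\in H(K)$.

If $\Phi_t^{-1}(L)\subset K$, then $\Phi_t$ is a map of pairs $(U,U\setminus K)\to(U,U\setminus L)$.
We denote the image of $h\in H(K)$ under this map by $\Phi_th|_L\in H(L)$.
It depends only on the restriction of $h$ to $\Phi_t^{-1}(L)$.
In particular, we may write $\Phi_t\mu|_L$ for $\Phi_t\mu_K|_L$ without specifying the compact set $K\subset B$.
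Homotopy invariance gives
\begin{equation}\label{eq:htp}
\Phi_sh|_L=\Phi_th|_L\quad\text{if $\Phi_\tau^{-1}(L)\subset K$ for all $\tau\in[s,t]$}.
\end{equation}

By Lemma \ref{lem:enter} and \eqref{eq:htp} with $K=A_{[t,\ell]}$, the class
\[\nu:=\Phi_t\mu|_p\in H_k(U,U\setminus\{p\})\]
is defined for $0<t\le\ell$ and does not depend on $t$.

\begin{prop}\label{prop:hom}
The group $H(p)$ is infinite cyclic and generated by $\nu$.
\end{prop}

\begin{proof}
First we show that $\nu$ generates.
Let $h\in H(p)$.
The boundary of a chain representing $h$ misses a ball $N=\bar B(p,t)$ with $0<t\le\ell$, so $h=g|_p$ for some $g\in H(N)$.
Since $A_t$ is a compact subset of $B$, it lies in $\bar B(q,\rho)$ for some $\rho<|pq|$.
The set $C:=N\cap\bar B(q,\rho)$ is compact and convex, and $A_t\subset C\subset B$.
By \eqref{eq:pd}, we have $g|_C=m\mu_C$ for some integer $m$.
Therefore
\[h=\Phi_0g|_p=\Phi_tg|_p=m\,\Phi_t\mu|_p=m\nu.\]
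The second equality is \eqref{eq:htp}, which applies because $A_{[0,t]}\subset N$.
The third holds because $A_t\subset C$.

Next suppose $m\nu=0$ for an integer $m$.
Put $L:=A_{[0,\ell]}$.
Since $\Phi_\ell^{-1}(L)=A_{[\ell,2\ell]}\subset B$, the class $m\,\Phi_\ell\mu|_L$ is defined, and its restriction to $p$ is $m\nu=0$.
Singular chains have compact support, so its restriction to every $y\in L$ close to $p$ is also zero.
Take such a point $y\in A_t$ with $0<t\le\ell$.
For all $\tau\in[0,\ell]$ we have
\[\Phi_\tau^{-1}(y)\subset A_{t+\tau}\subset A_{[t,2\ell]}\subset B.\]
Hence \eqref{eq:htp} yields $0=m\,\Phi_\ell\mu|_y=m\,\Phi_0\mu|_y=m\mu_y$.
By \eqref{eq:pd}, $m=0$.
\end{proof}

\subsection{The homotopy type}\label{sec:htp}

\begin{proof}[End of the proof of Theorem \ref{thm:hom}]
By Proposition \ref{prop:hom} and \eqref{eq:loc}, $\Sigma_p$ has the homology of $\mathbb S^{k-1}$.
By \eqref{eq:reg}, it is the union of the contractible open balls $B(\xi,\pi)$ and $B(\eta,\pi)$.
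Let $W$ be their intersection.
Both $\Sigma_p$ and $W$ are ANRs, so they have the homotopy types of CW complexes.
Consequently $\Sigma_p$ is homotopy equivalent to the unreduced suspension $SW$, where $S\emptyset=\mathbb S^0$ (\cite[Propositions 4G.1, 4G.2]{Hat}).
It remains to recall why a suspension with the homology of a sphere is a homotopy sphere.

If $k=1$, then $SW$ is disconnected, so $W=\emptyset$ and $SW=\mathbb S^0$.
If $k\ge3$, then $W$ is connected, so $SW$ is simply connected, and the Hurewicz and Whitehead theorems give $SW\simeq\mathbb S^{k-1}$.
If $k=2$, then $W$ consists of two acyclic components.
Their suspensions are simply connected and acyclic, hence contractible.
Gluing them at the two poles gives $SW\simeq\mathbb S^1$.

In every case $p\in X^k_{\hom}$, which contradicts $p\in E$.
\end{proof}

\end{document}
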